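\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wed}{\mathord{\wedge}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Generic Families of Linear Cocycles over a Minimal Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a generic family of continuous linear cocycles over a finite-dimensional minimal base, \emph{every} member has dominated Oseledets splitting for every invariant probability. The parameters may range over any compact metric space, and the result also holds over an arbitrary base for a fixed ergodic measure. Hence Lyapunov exponents are continuous along generic families. We then treat Schr\"odinger cocycles, where a single perturbation must serve all energies. Over a minimal Cantor system, a generic potential gives a uniformly hyperbolic or uniformly subexponential cocycle at \emph{every} energy if and only if the system is uniquely ergodic.
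\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $T$ be a homeomorphism of a compact metric space $X$, and let $\E$ be a real vector bundle of rank $d$ over $X$, with a Riemannian metric. We write $\Aut(\E,T)$ for the space of automorphisms of $\E$ covering $T$, with the uniform topology, and call its elements cocycles.

A cocycle $A$ is \emph{$i$-dominated} if there are a continuous invariant splitting $\E=\E_1\oplus\E_2$ with $\dim\E_1=i$ and constants $C>0$, $\tau>1$ such that
$$
\|A^n(x)v_2\|\le C\tau^{-n}\|A^n(x)v_1\|
\quad\text{for all $n\ge0$ and all unit vectors } v_j\in\E_j(x).
$$
This is an open condition, and the splitting depends continuously on $A$. Using all such indices $i$ together gives the \emph{finest dominated splitting}.

We consider a set $\cM$ of invariant probabilities in one of two settings:
\begin{itemize}
\item[(M)] $T$ is minimal, $X$ has finite dimension, and $\cM$ consists of all invariant probabilities;
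\item[(E)] $T$ is arbitrary and $\cM=\{\mu\}$, where $\mu$ is ergodic and has full support.
\end{itemize}
Let $\cR$ be the set of cocycles whose Oseledets splitting agrees $\mu$-almost everywhere with the finest dominated splitting, for each $\mu\in\cM$. This set is residual. In setting (E) that is the theorem of Bochi and Viana \cite{BV}, which extends the Ma\~n\'e--Bochi theorem \cite{B1}. In setting (M) it is the theorem of Bochi \cite{B2}, which extends the result of Avila and Bochi \cite{AB} for $\mathrm{SL}(2,\R)$.

Cocycles usually come in families. The theorems above imply that a generic family belongs to $\cR$ for a residual set of parameters. They give no information at the parameters where a dominated splitting breaks down. We show that no parameter has to be excluded.

\begin{mainthm}\label{t.A}
In setting \textup{(M)} or \textup{(E)}, let $P$ be a compact metric space. The families $(A_t)_{t\in P}$ such that $A_t\in\cR$ for every $t\in P$ form a residual subset of $C(P,\Aut(\E,T))$.
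\end{mainthm}

In this sense the complement of $\cR$ has infinite codimension.

The most studied families are far from generic. A function $f\in C(X)$ defines operators on $\ell^2(\Z)$ and cocycles by
$$
(H_{f,x}u)(n)=u(n+1)+u(n-1)+f(T^nx)u(n),\quad
A_{f,E}(x)=\begin{pmatrix}E-f(x)&-1\\1&0\end{pmatrix}.
$$
Here a perturbation of $f$ cannot be adapted to the energy $E$. If $T$ is minimal, the spectrum $\Sigma(f)$ of $H_{f,x}$ does not depend on $x$, and it is the set of $E$ for which $A_{f,E}$ is not uniformly hyperbolic \cite{J}. So $A_{f,E}\in\cR$ means that either $E\notin\Sigma(f)$, or the Lyapunov exponent vanishes for every invariant probability. The latter is equivalent to uniformly subexponential growth \cite[Prop.~1]{AB}.

\begin{mainthm}\label{t.B}
Let $T$ be a minimal homeomorphism of a Cantor set $X$. If $T$ is uniquely ergodic, then a generic $f\in C(X)$ satisfies $A_{f,E}\in\cR$ for every $E\in\R$. If $T$ is not uniquely ergodic, then the set of $f$ with this property is nowhere dense.
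\end{mainthm}

Our proof of the first assertion needs $X$ to be totally disconnected. It does not cover quasi-periodic potentials.

\subsection{Uniform properties}
Let $\chi_1(A,\mu)\ge\dots\ge\chi_d(A,\mu)$ be the $\mu$-averaged Lyapunov exponents.

\begin{corollary}\label{c.cont}
For a generic family as in Main Theorem~\ref{t.A}, the functions $(t,\mu)\mapsto\chi_j(A_t,\mu)$ are continuous on $P\times\cM$.
\end{corollary}

Thus the Ma\~n\'e--Bochi discontinuities do not appear in generic families. For instance, when a generic path of $\mathrm{SL}(2,\R)$-cocycles reaches the boundary of uniform hyperbolicity, its exponent tends to zero.

Similarly, for generic $f$ over a uniquely ergodic minimal Cantor system, the Lyapunov exponent $L_f(E)$ is continuous in $E$ and its zero set is $\Sigma(f)$. By the Thouless formula, $\Sigma(f)$ then has logarithmic capacity $1$ and the density of states is its equilibrium measure.

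\subsection{Applications and earlier work}
The closest earlier work is that of Damanik and Lenz \cite{DL}. They proved that the one-parameter families of $\mathrm{SL}(2,\R)$-cocycles in which every member is uniformly hyperbolic or uniformly subexponential form a $G_\delta$ set. Main Theorem~\ref{t.A} shows that this set is dense in setting (M), since normalizing the determinant does not affect membership in $\cR$.

They also proved the first assertion of Main Theorem~\ref{t.B} for subshifts satisfying Boshernitzan's condition. For odometers, see Avila \cite{Av}. Those proofs use approximation by locally constant or periodic potentials, which are already uniform at all energies, and the bases have zero entropy. Main Theorem~\ref{t.B} has no complexity hypothesis. By the Jewett--Krieger theorem, it applies to a topological model of every nonatomic ergodic system, Bernoulli systems included.

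Its conclusion contrasts with two results of Avila and Damanik. A dense set of potentials has $L_f>0$ at all energies \cite{AD2}. A generic potential has $L_f>0$ at Lebesgue almost every energy \cite{AD1}. In our situation the second result forces $\Sigma(f)$ to have measure zero for generic $f$.

\subsection{Comments on the proofs and organization of the paper}
For Main Theorem~\ref{t.A} we use the perturbation of \cite{BV,B2}, which mixes two Lyapunov exponents by making two subspaces intersect. In a family, this perturbation must be switched off somewhere, and switching it off could create new bad parameters. We avoid this by stopping just before the subspaces meet. The exponent has then already dropped, while domination survives along the whole path. Lowering exponents along paths of dominated systems also appears, with large perturbations, in \cite{BKR}.

Main Theorem~\ref{t.B} is harder. Every eigenvalue must be put in exponentially precise resonance with a regularly spaced sequence of others. We first add a small noise, which localizes the eigenfunctions. We then cut the energy axis into many windows and treat them one at a time. A finished window is protected only against extremely small perturbations. So while treating one window we must prepare all later ones, by keeping their eigenvalues out of resonance. This is possible because the eigenvalues of any \emph{two} windows can be moved independently.

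Some ingredients are borrowed. Lemma~\ref{l.growth} follows ideas of Furstenberg \cite{Fu} and Kunz and Souillard \cite{KS}. Comparing squares of eigenfunctions, as in Lemma~\ref{l.indep}, is an idea used by Klopp \cite{Kl}. Prescribing nonresonant eigenvalues scale by scale goes back to Craig \cite{Cr} and P\"oschel \cite{Po}.

In \S\ref{s.initial} we reduce each theorem to a perturbation lemma. The first lemma is proved in \S\S\ref{s.segment}--\ref{s.patch} and the second in \S\S\ref{s.loc}--\ref{s.tune}.

\section{Initial considerations}\label{s.initial}

If $X$ is a single periodic orbit then every cocycle belongs to $\cR$. So we assume that $X$ is infinite; the measures in $\cM$ are then nonatomic.

\subsection{Singular values}
For an isomorphism $L$ of $d$-dimensional inner product spaces, put
$$
\sigma_i(L)=\log\|\wed^iL\|,\qquad
\bar\sigma_i=\tfrac12(\sigma_{i-1}+\sigma_{i+1}),\qquad
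\gamma_i=\sigma_i-\bar\sigma_i\ge0,
$$
with $\sigma_0=0$. The functions $\sigma_i$ and $\bar\sigma_i$ are subadditive, and $e^{2\gamma_i(L)}$ is the ratio of the two largest singular values of $\wed^iL$. By \cite[Thm.~A]{BG},
\begin{equation}\label{e.BG}
A\text{ is $i$-dominated}\iff \exists\, c,C>0:\ \gamma_i(A^n(x))\ge cn-C\ \text{ for all }x,\ n\ge0.
\end{equation}
The function
$$
\Lambda_i(A,\mu)=\inf_n\frac1n\int\sigma_i(A^n)\,d\mu=\chi_1(A,\mu)+\dots+\chi_i(A,\mu)
$$
is upper semicontinuous in $(A,\mu)$ and concave in $i$. A cocycle belongs to $\cR$ exactly when $\Lambda_i=\frac12(\Lambda_{i-1}+\Lambda_{i+1})$ on $\cM$ for each $i\in\{1,\dots,d-1\}$ at which it is not dominated.

\subsection{Setting up the proof of Main Theorem~\ref{t.A}}

\begin{lemma}\label{l.A}
Given a family $A$, an index $i$, an integer $n_0\ge1$ and $\epsilon>0$, there is a family $\tilde A$ within $\epsilon$ of $A$ with the following property. For each $t\in P$, either $\tilde A_t$ is $i$-dominated, or
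$$
\Lambda_i(\tilde A_t,\mu)\le\frac1{n_0}\int\bar\sigma_i(A_t^{n_0})\,d\mu+\epsilon\quad\text{for all }\mu\in\cM.
$$
\end{lemma}

\begin{proof}[Proof of Main Theorem~\ref{t.A}]
Let $\mathcal V$ range over the closures of the sets in a countable basis of $P\times\cM$. Define
$$
\Phi_{i,\mathcal V}(A)=\max\big\{e^{\Lambda_i(A_t,\mu)}:(t,\mu)\in\mathcal V,\ A_t\text{ is not $i$-dominated}\big\},
$$
with $\max\emptyset=0$. These functions are upper semicontinuous, so a generic family $A$ is a continuity point of all of them.

Suppose that $A_{t_0}\notin\cR$ for such a family. Then $A_{t_0}$ is not $i$-dominated for some $i$, and there are $\mu_0\in\cM$, $n_0$ and $c$ with
$$
\frac1{n_0}\int\bar\sigma_i(A_{t_0}^{n_0})\,d\mu_0<c<\Lambda_i(A_{t_0},\mu_0).
$$
Choose $\mathcal V\ni(t_0,\mu_0)$ on which the first inequality persists. Lemma~\ref{l.A} gives $\Phi_{i,\mathcal V}(\tilde A)\le e^{c+\epsilon}$, whereas $\Phi_{i,\mathcal V}(A)>e^c$. As $\epsilon$ is arbitrary, this contradicts continuity.
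\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.cont}]
Fix $(t,\mu)$. If $A_t$ is $i$-dominated, or if $i\in\{0,d\}$, then $\Lambda_i$ is the integral of a continuously varying function and is continuous at $(t,\mu)$. Between two consecutive such indices, $\Lambda_i$ is everywhere at least the affine interpolation of the two end values. Equality holds at $(t,\mu)$ because $A_t\in\cR$. So $\Lambda_i$ is lower semicontinuous there as well.
\end{proof}

\subsection{Setting up the proof of Main Theorem~\ref{t.B}}
We refer to \cite{DF} for standard facts on Schr\"odinger operators.

Suppose that $A_{f,E}\in\cR$ for all $E$, and let $\mu,\nu$ be ergodic. Their densities of states $N_\mu,N_\nu$ are supported on $\Sigma(f)$. By the Thouless formula, both have logarithmic potential zero there. Hence $N_\mu-N_\nu$ has zero mass and zero energy, so it vanishes \cite[Lemma~I.1.8]{ST}. Taking first moments gives $\int f\,d\mu=\int f\,d\nu$. For $\mu\ne\nu$ this defines a closed hyperplane, which proves the second assertion.

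Now let $T$ be uniquely ergodic. For a closed set $\Delta\subset\R$, put
$$
Z(g,\Delta)=\max\{L_g(E):E\in\Sigma(g)\cap\Delta\},\qquad \max\emptyset=0.
$$
This is upper semicontinuous in $g$, since $L_g(E)$ is upper semicontinuous in $(g,E)$ and $\Sigma(g)$ is continuous in the Hausdorff metric. The first assertion therefore follows from Baire's theorem and the next lemma.

\begin{lemma}\label{l.B}
Let $T$ be a uniquely ergodic minimal homeomorphism of a Cantor set. For all $f\in C(X)$ and $\epsilon,\eta>0$, there is $g\in C(X)$ with $\|g-f\|<\epsilon$ and $Z(g,\R)<\eta$.
\end{lemma}

\section{Closing a gap along segments of orbit}\label{s.segment}

Fix the data of Lemma~\ref{l.A} and drop the index $i$ from $\sigma_i,\bar\sigma_i,\gamma_i$. We may assume that $2\epsilon<\|A_t(x)^{-1}\|^{-1}$ for all $t,x$. Put $\phi_t=\bar\sigma(A_t^{n_0})/n_0$. In this section and the next, the constants in $O(\cdot)$ depend only on $d$ and on $\sup\|A_t(x)^{\pm1}\|$. Subadditivity gives
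\begin{equation}\label{e.sub}
\bar\sigma(A_t^k(x))\le\sum_{j<k}\phi_t(T^jx)+O(n_0).
\end{equation}

\subsection{Preliminaries}

\begin{lemma}[{\cite[Lemma~3.3]{B2}}]\label{l.move}
If a cocycle $B$ is not $i$-dominated and $\epsilon>0$, there are $m\ge1$ and a nonempty open set $W$ as follows. Given $x\in W$ and subspaces $E\subset\E(x)$, $F\subset\E(T^mx)$ of dimensions $i$ and $d-i$, one can find linear maps $L_j\colon\E(T^jx)\to\E(T^{j+1}x)$ with $\|L_j-B(T^jx)\|<\epsilon$ and $L_{m-1}\cdots L_0(E)\cap F\neq\{0\}$.
\end{lemma}

Let $P_0$ be the compact set of $t$ for which $A_t$ is not $i$-dominated. A pair $(W,m)$ that works for $A_t$ with $\epsilon/2$ works for nearby parameters with $\epsilon$. So there are compact neighborhoods $P_1\subset\interior P_2$ of $P_0$, and finitely many pairs $(W,m)$, such that one of the pairs works for each $t\in P_2$. Put $P'=P_2\smallsetminus\interior P_1$.

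For $t\notin P_0$ there is an invariant splitting $\wed^i\E=\omega\oplus H$. Here $\omega=\wed^i\E_1$, and $H$ is the kernel of $\wed^i$ of the projection onto $\E_1$ along $\E_2$. When using this splitting we declare its two summands orthogonal. This changes the metric by a factor that is bounded on $P'$. There is $C_1\ge1$ such that
\begin{equation}\label{e.dom}
\|\wed^iA_t^k(x)|H\|\le C_1e^{-k/C_1}\|\wed^iA_t^k(x)|\omega\|\qquad(t\in P',\ k\ge0).
\end{equation}

A linear map between two spaces, each split into a line and a hyperplane, has four blocks. Its \emph{corner} is the block from line to line. We call the map \emph{$\Omega$-aligned} if the norm of its corner exceeds $\Omega$ times the norm of each other block. Set $\Omega=10C_1$.

Fix a small $\delta>0$. A point $x$ is \emph{$n$-regular} if $x,Tx,\dots,T^{n-1}x$ visits each of the sets $W$ in every stretch of $\lceil\delta n\rceil$ consecutive times.

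\subsection{The perturbation}

\begin{lemma}\label{l.segment}
Let $n$ be large enough. For every $n$-regular $x$ and every $t\in P_2$, there are linear maps $Z_j\colon\E(T^jx)\to\E(T^{j+1}x)$ of norm less than $\epsilon$ such that the products
$$
\Pi_s=\big(A_t(T^{n-1}x)+sZ_{n-1}\big)\cdots\big(A_t(x)+sZ_0\big)
$$
satisfy:
\begin{enumerate}
\item $\sigma(\Pi_1)<\sum_{j<n}\phi_t(T^jx)+O(\delta n)$;
\item if $t\in P'$, then $\wed^i\Pi_s$ is $\Omega$-aligned for all $s\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(W,m)$ work for $t$. The function $j\mapsto\gamma(A_t^j(x))-\gamma(A_t^{n-j}(T^jx))$ has increments $O(1)$ and takes opposite values at $0$ and $n$. By regularity, there is $k\in[0,n-m]$ with $T^kx\in W$ such that
$$
U=A_t^k(x),\quad V=A_t^{n-k-m}(T^{k+m}x)\quad\text{satisfy}\quad|\gamma(U)-\gamma(V)|=O(\delta n).
$$
Put $g=\min\{\gamma(U),\gamma(V)\}$.

We split the fibers of $\wed^i\E$ over $x$, $T^kx$, $T^{k+m}x$ and $T^nx$, and we choose subspaces $E,F$. If $t\in P'$, use $\omega\oplus H$, with $E=\E_1(T^kx)$ and $F=\E_2(T^{k+m}x)$. Otherwise take singular value decompositions of $U$ and $V$, and use the top singular directions of $\wed^iU$ and $\wed^iV$ with their orthogonal complements. In this case $E$ is the image of the top $i$ singular directions of $U$, and $F$ is spanned by the bottom $d-i$ singular directions of $V$.

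In both cases $\wed^iU=u\oplus U'$ and $\wed^iV=v\oplus V'$, where
$$
\|U'\|\le C_2\|u\|e^{-2\gamma(U)},\qquad\|V'\|\le C_2\|v\|e^{-2\gamma(V)},
$$
with $C_2$ independent of $n,x,t$. For $t\in P'$ this holds because, by \eqref{e.dom}, the two largest singular values of $\wed^iU$ are comparable to $\|u\|$ and $\|U'\|$. Moreover, the line over $T^kx$ is $\wed^iE$. The hyperplane over $T^{k+m}x$ contains $\wed^iE'$ for every $i$-plane $E'$ that meets $F$ nontrivially.

Apply Lemma~\ref{l.move} at $T^kx$ to $E$ and $F$. Interpolate each of the $m$ unperturbed maps linearly to the corresponding $L_j$, and let $R_s$ be the product at time $s$. The norm $D(s)$ of the corner of $\wed^iR_s$ is continuous, and $D(1)=0$. The corner of $\wed^i(VR_sU)$ has norm $\|u\|\|v\|D(s)$. Its other blocks have norm at most $C_3\|u\|\|v\|e^{-2g}$, with $C_3$ independent of $n,x,t,s$.

Let $s_*$ be the least $s$ such that $D(s)\le2\Omega C_3e^{-2g}$. Define the $Z_j$ so that $\Pi_s=VR_{ss_*}U$. Then
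$$
\sigma(\Pi_1)\le\sigma(U)+\sigma(V)-2g+C_4=\bar\sigma(U)+\bar\sigma(V)+|\gamma(U)-\gamma(V)|+C_4,
$$
with $C_4$ independent of $n$. Together with \eqref{e.sub}, this gives (1) for large $n$.

If $s_*>0$, then $D(s)\ge2\Omega C_3e^{-2g}$ on $[0,s_*]$, which gives (2). If $s_*=0$, nothing is perturbed, and (2) follows from \eqref{e.dom} for large $n$.
\end{proof}

\section{Patching the perturbations}\label{s.patch}

\begin{proof}[Proof of Lemma~\ref{l.A}]
For large $n$ there is a compact set $B$ of $n$-regular points with the following two properties.
\begin{itemize}
\item The sets $B,TB,\dots,T^{n-1}B$ are disjoint, and $n\mu(B)>1-\delta$ for all $\mu\in\cM$.
\item For each $\eta>0$, $B$ contains finitely many disjoint compact sets $B_a$ of diameter less than $\eta$, with $\mu(B_a)<\eta$ and $\mu(B\smallsetminus\bigcup B_a)<\eta$ for all $\mu\in\cM$.
\end{itemize}
In setting (E), use Rokhlin's lemma and inner regularity. By the ergodic theorem, all but a small proportion of the columns of the tower have $n$-regular base points.

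In setting (M), every point is $n$-regular for large $n$, and sets of small diameter have uniformly small measure. Call a set null if it is null for all $\mu\in\cM$. We use \cite[Lemmas~3, 6, 7]{AB}, also stated in \cite[\S4]{B2}: there is a basis of open sets with null boundary; there is an open set with null boundary whose return times are $n$ and $n+1$; and compact null sets have neighborhoods of uniformly small measure. Removing such neighborhoods of the boundaries gives $B$ and the $B_a$.

For each $(x,t)\in B\times P_2$, extend the maps $Z_j$ of Lemma~\ref{l.segment} continuously, keeping their norms below $\epsilon$. Choose a neighborhood of $(x,t)$ in $X\times P$ on which (1) persists. If $t\in\interior P_1$, take it inside $X\times\interior P_1$. Otherwise take it inside $X\times(P\smallsetminus P_0)$, and so small that (2) persists. Let $\eta_0$ be a Lebesgue number of this cover of $B\times P_2$, for the maximum metric.

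We now arrange that different sets $B_a$ switch between perturbations at different parameters. Let $\psi_1,\dots,\psi_r$ be a partition of unity on $P_2$ whose supports have diameter less than $\eta_0$. Choose the $B_a$ with $\eta<\min\{\eta_0,\delta/(n(r+1))\}$. Choose disjoint nondegenerate intervals $[\alpha_a,\beta_a]\subset(0,1/r)$, and put
$$
Q_{ab}=\{t\in P_2:\ \psi_b(t)\ge\beta_a,\ \ \psi_{b'}(t)\le\alpha_a\text{ for all }b'<b\}.
$$
For fixed $a$ these compact sets are disjoint. A parameter $t\in P_2$ lies in one of them unless $\psi_b(t)\in(\alpha_a,\beta_a)$ for some $b$. That happens for at most $r$ values of $a$. Hence
\begin{equation}\label{e.G}
G_t=\bigcup_{(a,b):\,t\in Q_{ab}}B_a\quad\text{satisfies}\quad n\mu(G_t)>1-2\delta\qquad(t\in P_2,\ \mu\in\cM).
\end{equation}

The sets $T^jB_a\times Q_{ab}$, $0\le j<n$, are disjoint and compact. Enlarge each $B_a\times Q_{ab}$ to an open set $O_{ab}$ inside one of the chosen neighborhoods, keeping the first $n$ iterates disjoint. Let $\theta_{ab}$ be a continuous function with values in $[0,1]$, supported in $O_{ab}$ and equal to $1$ on $B_a\times Q_{ab}$. Let $\theta\colon P\to[0,1]$ be continuous, equal to $1$ on $P_1$ and to $0$ outside $P_2$. Using the maps $Z_j$ attached to the chosen neighborhood, define
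$$
\tilde A_t(T^jx)=A_t(T^jx)+\theta(t)\theta_{ab}(x,t)Z_j(x)\qquad\big((x,t)\in O_{ab},\ 0\le j<n\big),
$$
and $\tilde A=A$ elsewhere. This is a continuous family within $\epsilon$ of $A$.

\emph{Case $t\in P_1$.} Cut orbits at their passages through the tower over $G_t$. Subadditivity, the ergodic theorem, (1) and \eqref{e.G} give
$$
\Lambda_i(\tilde A_t,\mu)\le\int_{G_t}\sigma(\tilde A_t^n)\,d\mu+O(\delta)\le\int\phi_t\,d\mu+O(\delta).
$$
For small $\delta$ this is the required bound.

\emph{Case $t\in P_2\smallsetminus P_1$.} Every orbit consists of unperturbed stretches and of stretches of length $n$ satisfying (2). Attach each unperturbed stretch of length less than $n$ to the preceding perturbed one. Cut the others into pieces of length between $n$ and $2n$. By \eqref{e.dom} and the choice of $\Omega$, if $n$ is large then $\wed^i\tilde A_t$ is $10$-aligned on each resulting piece.

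Consider a $10$-aligned map $L$ whose corner has norm $c$. It preserves the cone $\{\|v_H\|\le\|v_\omega\|\}$, and it multiplies $\|v_\omega\|$ by at least $0.9c$ there. It differs from its corner by a map of norm at most $0.2c$, so $\|\wed^2L\|\le0.24c^2$. For a product $L$ of $k$ such maps, the ratio $\|L\|^2/\|\wed^2L\|$ of the two largest singular values is therefore at least $(0.81/0.24)^k$. By \eqref{e.BG}, $\tilde A_t$ is $i$-dominated.

\emph{Case $t\notin P_2$.} Here $\tilde A_t=A_t$ is $i$-dominated.
\end{proof}

\section{Localizing the eigenfunctions}\label{s.loc}

From now on we are in the situation of Lemma~\ref{l.B}, with $\epsilon<1$, and we reset the notation. Put $M=\|f\|+5$; all energies considered lie in $[-M,M]$. Constants depend only on $M$ and $\epsilon$. Let $K$ be a large multiple of $8$, and set
$$
\ell=\lceil\sqrt K\,\rceil,\qquad\delta=K^{-8},\qquad w=K^{-13},\qquad\kappa=K^{-15}.
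$$

For $S\subset\Z$, let $H_S=H_S^g$ be the compression of $H_{g,x}$ to $\ell^2(S)$. We usually omit $x$. For an interval $I$ of $|I|$ integers, $A_I(E)$ is the transfer matrix across $I$, and $G_I(a,b)=(H_I-E)^{-1}(a,b)$. For $J\subset\R$, we write $J[r]$ for its closed $r$-neighborhood.

A set $Y\subset X$ is \emph{$R$-separated} if any two visits of an orbit to $Y$ are at least $R$ apart. Since $T$ has no periodic points, every clopen set is a finite disjoint union of $R$-separated clopen sets. Going through these pieces greedily produces a clopen set whose return times lie in $[R,2R]$.

\subsection{Adding noise}

\begin{lemma}\label{l.growth}
For each $a>0$ there is $\gamma_0>0$ as follows. Add independent uniform variables in $[-a,a]$ to an arbitrary real potential on an interval $I$. Then, for every real $E$, the expectation of $\|A_I(E)\|^{-1}$ is at most $e^{-\gamma_0(|I|-1)}$.
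\end{lemma}

\begin{proof}
Let $\pi$ be the unitary representation of $\mathrm{SL}(2,\R)$ on $L^2(\R)$ induced by M\"obius maps. Let $\phi_0^2$ be the rotation-invariant probability density on the projective line, with $\phi_0>0$. Then $\langle\pi(A)\phi_0,\phi_0\rangle$ is the average of $\|A^{-1}v\|^{-1}$ over unit vectors $v$, so it is at least $\|A\|^{-1}$.

A one-step transfer matrix acts as $\xi\mapsto-1/\xi$ followed by a translation. The expectation of its image under $\pi$ is thus $SCU$. Here $U$ is induced by $\xi\mapsto-1/\xi$, $C$ is convolution with the law of the noise, and $S$ is a translation, which commutes with $C$. By independence, it suffices to show that $\|CUC\|<1$.

Otherwise there are unit vectors $\phi_k$ with $\|CUC\phi_k\|\to1$. The Fourier multiplier of $C$ has modulus bounded away from $1$ outside any neighborhood of $0$. So the Fourier transforms of $\psi_k=C\phi_k$ and of $U\psi_k$ concentrate at $0$, while $\|\psi_k\|\to1$. Consequently the masses of $|\psi_k|^2$ and of $|U\psi_k|^2$ on $[-1,1]$ tend to zero. But these two masses add up to $\|\psi_k\|^2$, a contradiction.
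\end{proof}

Let $z=E+i\kappa$. Cutting $I$ into two intervals is a perturbation of rank $2$ and norm $1$. Therefore
\begin{equation}\label{e.cut}
\begin{gathered}
\text{cutting $I$ in two, or removing an endpoint,}\\
\text{changes $\log|\det(H_I-z)|$ by $O(\log K)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l.noise}
There is $\gamma>0$ such that, for all large $K$, some locally constant $g_0$ with $\|g_0-f\|<3\epsilon/4$ has the following properties. For every $x$, and for both $R=K$ and $R=K^{100}$:
\begin{itemize}
\item[(N1)] if $|I|\le10R$, then $\dist(\spec H_I,R^{-8}\Z)\ge R^{-13}$;
\item[(N2)] if $I,I'$ are disjoint intervals contained in an interval of length $10R$, then $\dist(\spec H_I,\spec H_{I'})\ge2R^{-8}$;
\item[(N3)] if $|I|\ge\ell$ and $|E|\le M$, then $\log|\det(H_I-E-i\kappa)|\ge\gamma|I|$.
\end{itemize}
\end{lemma}

\begin{proof}
Approximate $f$ within $\epsilon/3$ by a locally constant function. Take $R=K$ and $a=\epsilon/3$. Use a clopen set to cut all orbits into blocks of length between $10R$ and $20R$. Consider independent uniform noise in $[-a,a]$ on two consecutive blocks. Call the pair \emph{good} if, for the intervals in its union:
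\begin{itemize}
\item the inequalities of (N1) and (N2) hold, with lower bounds $2R^{-13}$ and $3R^{-8}$;
\item $\|A_I(E)\|\ge e^{\gamma_0|I|/2}$ whenever $\ell\le|I|\le2\ell$ and $E\in K^{-16}\Z\cap[-M-1,M+1]$.
\end{itemize}
By Wegner's estimate, for any background potential, $H_I$ has an eigenvalue in a given interval $U$ with probability $O(|I||U|/a)$; see \cite{CGK}. For (N2) we apply this conditionally on the noise in $I'$. A union bound shows that the first condition fails with probability $O(R^{-2}/a)$. By Lemma~\ref{l.growth} and Markov's inequality, the second fails with probability $K^{O(1)}e^{-\gamma_0\ell/2}$. So a pair is bad with probability $p<1/16$.

Divide the blocks into finitely many clopen classes, with adjacent blocks in different classes. Fix the noise one class at a time. When a block is treated, we require two things:
\begin{itemize}
\item it forms a good pair with each neighbor already treated;
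\item conditionally on its noise, each of the two pairs containing it is bad with probability at most $1/4$ over the noise of the neighbor.
\end{itemize}
These requirements fail with probability at most $2\cdot\frac14+2\cdot4p<1$. So a choice exists. It can be made as a function of finitely many locally constant data. We obtain a locally constant potential for which all pairs are good.

Up to sign, the entries of $A_I(E)$ are determinants $\det(H_{I'}-E)$, where $I'$ is $I$ with possibly some endpoints removed. If $|E'-E|\le K^{-16}$, then $|\lambda-E'|\le(1+1/K)|\lambda-E-i\kappa|$ for all real $\lambda$. With \eqref{e.cut}, this gives
$$
\log|\det(H_I-E-i\kappa)|\ge\gamma_0|I|/2-O(\log K)\qquad(\ell\le|I|\le2\ell,\ |E|\le M).
$$
Cutting longer intervals gives (N3) with $\gamma_0/3$ in place of $\gamma$.

Finally, repeat the selection with $R=K^{100}$ and $a=K^{-20}$, imposing only the first condition of goodness. This moves eigenvalues by at most $K^{-20}$. So the properties at scale $K$ survive, with $\gamma=\gamma_0/4$.
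\end{proof}

In the rest of this section the potential is $g_0$. Put $\vartheta=e^{-\gamma\ell/2}$. Suppose that $|I|\le K$ and $\dist(E,\spec H_I)\ge w/2$. Then $|\det(H_I-z)|=O(|\det(H_I-E)|)$. If $b$ is an endpoint of $I$ and $a\in I$ has $|a-b|\ge\ell$, then Cramer's rule, \eqref{e.cut} and (N3) give
\begin{equation}\label{e.green}
|G_I(a,b)|=\frac{|\det(H_{I\smallsetminus[a,b]}-E)|}{|\det(H_I-E)|}\le\frac{K^{O(1)}}{|\det(H_{[a,b]}-z)|}\le\vartheta.
\end{equation}

For $a\in I\subset S$ and $u\in\ell^2(S)$ we have
\begin{equation}\label{e.poisson}
u(a)=\sum_{b\in I}G_I(a,b)\big((H_S-E)u\big)(b)-\sum_{(b,b')}G_I(a,b)u(b'),
\end{equation}
where $(b,b')$ runs over the at most two bonds from $I$ to $S\smallsetminus I$. Suppose that each $a\in S$ lies in an interval $I(a)\subset S$ for which \eqref{e.green} applies to these bonds. Then the last sum defines an operator of norm $O(K\vartheta)<1/2$, and hence $E\notin\spec H_S$. We call this the \emph{gap criterion}. Applied with $I(a)=[a-\ell,a+\ell]$ and (N1), it shows that
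\begin{equation}\label{e.grid}
\dist(\Sigma(g_0),\delta\Z)\ge w/2.
\end{equation}

\subsection{Wells}
A \emph{window} is an interval $\Delta=[j\delta,(j+1)\delta]$. Let $J_\Delta$ be $\Delta$ with $w/2$ trimmed from each end. The \emph{box} of $n\in\Z$ is $B(n)=[n-K/4,n+K/4]$.

\begin{lemma}\label{l.wells}
For each window $\Delta$ there is a $K$-separated clopen set $Y_\Delta$ with the following properties. Call $n$ a \emph{well} if $T^nx\in Y_\Delta$.
\begin{enumerate}
\item The compression of $H$ to the complement of the wells has no spectrum in $J_\Delta[w]$.
\item For each well $n$, $H_{B(n)}$ has an eigenvalue $\lambda_n\in\Delta$. Its unit eigenvector $\phi_n$ satisfies $|\phi_n(n)|\ge w/2$, and $|\phi_n(a)|\le2\vartheta$ for $|a-n|>\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an interval $I$ with $|I|\le K$ \emph{resonant} if $\spec H_I$ meets $\Delta$. By (N1), if $I$ is not resonant then its spectrum is at distance at least $w$ from $\Delta$. By (N2), two resonant intervals either intersect or are at least $8K$ apart. They therefore fall into classes of pairwise intersecting intervals. Call the least common point of a class a \emph{pivot}. Pivots are at least $8K$ apart, and every resonant interval contains one. Declare a pivot $n$ to be a well if $B(n)$ is resonant. This is a local rule, so it defines a clopen set.

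For (1) we use the gap criterion. If $a$ is within $\ell$ of a pivot $n$ that is not a well, take $I(a)=B(n)$. Otherwise let $I(a)$ be the component containing $a$ of $[a-\ell,a+\ell]$ minus the wells. It contains no pivot. In both cases $I(a)$ is not resonant.

For (2), the two components of $B(n)\smallsetminus\{n\}$ are not resonant. So the part of $\phi_n$ off $n$ has norm at most $\sqrt2|\phi_n(n)|/w$, which gives the lower bound. The upper bound follows from \eqref{e.green} and \eqref{e.poisson}, with $S=B(n)$ and $I=[a-\ell,a+\ell]\cap B(n)$.
\end{proof}

Windows with $Y_\Delta=\emptyset$ contain no spectrum for any potential within $w/4$ of $g_0$, and we discard them. Let $m=O(K^8)$ be the number of remaining windows.

\begin{lemma}\label{l.indep}
Let $n,n'$ be wells of different windows, with $|n-n'|\le K/8$. Then for every $c\in\R$,
$$
\max_{|a-n|\le7}\big|\phi_n(a)^2-c\,\phi_{n'}(a)^2\big|\ge K^{-54}.
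$$
\end{lemma}

\begin{proof}
Assume $n=0$. If $c\le0$, evaluate at $0$. If $c>0$, put
$$
p=\tfrac12(\phi_n+\sqrt c\,\phi_{n'}),\quad q=\tfrac12(\phi_n-\sqrt c\,\phi_{n'}),\quad
\bar E=\tfrac12(\lambda_n+\lambda_{n'}),\quad D=\tfrac12(\lambda_n-\lambda_{n'}).
$$
By (N1), $|D|\ge w$. On $[-7,7]$ we have
$$
(H-\bar E)p=Dq,\qquad(H-\bar E)q=Dp.
$$
If the lemma fails, then $\min\{|p|,|q|\}\le K^{-27}$ on $[-7,7]$. Color a site $p$ if $|p|\ge|q|$ there, and $q$ otherwise. A \emph{run} is a maximal interval of one color.

Since $|\phi_n(0)|\ge w/2$ and transfer matrices are bounded, one of any two consecutive sites in $[-7,7]$ is \emph{large}: there $|\phi_n|\ge c_0w$, for a constant $c_0>0$. If a site $a$ and both its neighbors have color $p$, the second equation gives $|p(a)|=O(K^{-14})$. So $a$ is not large. The same holds for color $q$. Hence runs have length at most $3$.

Choose a large site in $\{-3,-2\}$ and another in $\{2,3\}$. They lie in different runs, both inside $[-5,5]$. If such a run $I$ has color $p$, then $\|p|_I\|\ge c_0w/2$ and $\|(H_I-\bar E)(p|_I)\|=O(K^{-27})$; likewise for $q$. So each of the two runs has an eigenvalue within $O(K^{-14})$ of $\bar E$. This contradicts (N2).
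\end{proof}

\section{Channels}\label{s.channels}

\subsection{Reduction to the wells}
Let $Y$ be a nonempty clopen set. Its \emph{wells} along an orbit are the visit times $\dots<n_k<n_{k+1}<\cdots$. By minimality they have bounded gaps. The \emph{segments} are the intervals $I_k=(n_k,n_{k+1})$, and the \emph{cell} of $n_k$ is $(n_{k-1},n_{k+1})$.

Let $J$ be a compact interval. The pair $(Y,J)$ is a \emph{channel for $g$ with margin $\rho\le1$} if, along every orbit, each segment has spectrum at distance at least $\rho$ from $J$ and each cell has an eigenvalue in $J$.

\begin{lemma}\label{l.schur}
Let $(Y,J)$ be such a channel. Consider any potential within $\rho/4$ of $g$, and let $E\in J[\rho/2]$.
\begin{enumerate}
\item The cell of $n_k$ has exactly one eigenvalue $e_k$ in $J[\rho/2]$. It is simple and lies in $J[\rho/4]$.
\item Every solution of $Hu=Eu$ satisfies
$$
\beta_ku(n_{k+1})+F_ku(n_k)+\beta_{k-1}u(n_{k-1})=0,
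$$
where $|\beta_k|=|\det(H_{I_k}-E)|^{-1}$ and $|E-e_k|\le|F_k|\le40\rho^{-2}|E-e_k|$.
\item Let $S$ be any set of wells. If $|E-e_k|>3\sup_j|\beta_j|$ for all $n_k\notin S$, then $E\notin\spec H_{\Z\smallsetminus S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The segments have spectrum at distance at least $\rho/4$ from $J[\rho/2]$. So (1) follows by interlacing. Let $v_k^E$ be supported in the cell of $n_k$, equal to $1$ at $n_k$, and a solution of the equation on the two adjacent segments. Then $1\le\|v_k^E\|^2\le40\rho^{-2}$, and
\begin{equation}\label{e.v}
(H-E)v_k^E=F_k\delta_{n_k}+\beta_k\delta_{n_{k+1}}+\beta_{k-1}\delta_{n_{k-1}},
\end{equation}
where $\beta_k=-G_{I_k}(n_k+1,n_{k+1}-1)$. Cramer's rule gives the value of $|\beta_k|$. By symmetry of $H$,
$$
F_k(E)-F_k(E')=-(E-E')\langle v_k^E,v_k^{E'}\rangle.
$$
Thus $F_k'=-\|v_k^E\|^2$. Also $F_k(e_k)=0$, which gives the bounds on $F_k$. Pairing \eqref{e.v} with $u$ completes (2).

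The Jacobi matrix with entries $F_k,\beta_k$, restricted to the wells outside $S$, is the Schur complement of the segments in $H_{\Z\smallsetminus S}-E$. Under the hypothesis of (3), its diagonal dominates, so it is invertible.
\end{proof}

For a potential $g'$ as in the lemma, the numbers $e_k$ are the values of a continuous function $e(g')\in C(Y)$. Let $\psi_n$ be the corresponding unit eigenvector of the cell of a well $n$. Eigenvectors are always compared up to sign. Since the eigenvalue is isolated, $\psi_n$ changes by $O(\|g'-g\|/\rho)$ when $g$ is replaced by $g'$. The derivative of $e$ at the well $n$, in the direction $y\in C(X)$, is
\begin{equation}\label{e.deriv}
\sum_a\psi_n(a)^2\,y(T^ax).
\end{equation}

\subsection{Levels}
Define
\begin{gather*}
R_0=K,\qquad R_1=K^{100},\qquad R_{t+1}=R_t^2\quad(t\ge1),\qquad h_t=e^{-\gamma R_t/2},\\
\rho_0=w,\qquad\rho_1=R_1^{-14},\qquad\rho_{t+1}=\rho_tR_{t+1}^{-2m-2}\quad(t\ge1).
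\end{gather*}
For large $K$ we have
\begin{equation}\label{e.scales}
\log(1/\rho_{t+2})\le\sqrt{R_t}\quad(t\ge1),\qquad h_t\le\rho_{t+1}^3\quad(t\ge0).
\end{equation}
We will construct potentials $g_1=g_0,g_2,g_3,\dots$ with
\begin{equation}\label{e.steps}
\|g_{t+1}-g_t\|\le\rho_t/(2R_t)\qquad(t\ge1).
\end{equation}
Let $\cB_t$ be the closed ball of radius $\rho_t/R_t$ about $g_t$ for $t\ge1$, and let $\cB_0=\cB_1$. These balls are nested.

The \emph{channel of level $0$} of a window $\Delta$ is $(Y_\Delta,J_\Delta)$. Given a channel $(Y,J)$ of level $t$, and writing $e=e(g_{t+1})$, we call $(Y',J')$ a \emph{child} if:
\begin{itemize}
\item $Y'\subset Y$ is nonempty, clopen and $R_{t+1}$-separated;
\item $J'$ is a compact interval with $J'[\rho_{t+1}]\subset J[\rho_t/4]$;
\item on $Y'$, the values of $e$ lie in $J'$, at distance at least $\rho_{t+1}$ from its ends;
\item on $Y\smallsetminus Y'$, the values of $e$ lie outside $J'[2\rho_{t+1}]$.
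\end{itemize}
A window passes from level $t$ to level $t+1$ when each of its channels is replaced by finitely many children whose sets $Y'$ partition $Y$. At every level, the functions $e(g)$ of the channels thus combine into one function on $Y_\Delta$.

\begin{lemma}\label{l.levels}
Let $(Y,J)$ have level $t$ in the window $\Delta$, and let $g\in\cB_t$.
\begin{enumerate}
\item $(Y,J)$ is a channel for $g_t$ with margin $\rho_t$. For $t=0$, $e(g_0)$ is within $4\vartheta$ of the box eigenvalue. For $t\ge1$, $e(g_t)$ is within $2h_{t-1}$ of the corresponding function of the parent.
\item For each segment $I$ and each $E\in J[\rho_t/2]$,
$$
\Big|\log|\det(H_I^g-E)|-\log|\det(H_I^{g_0}-E-i\kappa)|\Big|\le K^{-1/2}|I|.
$$
In particular, $|\beta_k|\le h_t$.
\item $\|\psi_n-\phi_n\|\le K^{-60}$ for each well $n$.
\item $\Sigma(g)\cap\Delta$ is covered by the sets $J[\rho_t/2]$ of the channels of level $t$ in $\Delta$.
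\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$.

(1) For $t=0$, use Lemma~\ref{l.wells}. The vector $\phi_n$ is an approximate eigenvector of the cell, with error at most $4\vartheta$. By (N1), $\lambda_n$ is at distance at least $w/2$ from the ends of $J_\Delta$. It follows also that $\|\psi_n-\phi_n\|=O(\vartheta/w)$.

Now consider a child $(Y',J')$ of a channel of level $t$. Apply Lemma~\ref{l.schur}(3) with $S$ the wells of $Y'$, and use $3h_t<\rho_{t+1}$. It shows that the new segments have no spectrum in $J'[\rho_{t+1}]$. By \eqref{e.v}, the old eigenvector is an approximate eigenvector of the new cell, with error at most $2h_t$. This proves (1) for the child. It also shows that the new eigenvector differs from the old one by $O(h_t/\rho_{t+1})$.

(2) Fix $s<t$. The interval $I$ contains at most $|I|/R_s$ wells of the ancestor of level $s$. Deleting them leaves segments with no spectrum within distance less than $\rho_s/4$ of $E$. By interlacing, $H_I^g$ has at most $|I|/R_s$ eigenvalues that close to $E$. It has none closer than $\rho_t/4$.

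Replacing $E$ by $E+i\kappa$ increases $\log|\lambda-E|$ by at most $\log(1+\kappa/|\lambda-E|)$. Summing over the eigenvalues $\lambda$, the total increase is at most
$$
|I|\Big(\frac{4\kappa}{w}+\sum_{s<t}\frac{\log(1/\rho_{s+1})}{R_s}\Big)=O\Big(|I|\frac{\log K}{K}\Big),
$$
by \eqref{e.scales}. Replacing $g$ by $g_0$ then costs at most $|I|\rho_1/\kappa$. The bound on $\beta_k$ follows from (N3).

(3) Add the changes found in (1) and the changes $O(1/R_s)$, $1\le s\le t$, caused by moving the potential in $\cB_s$. The total is $O(K^{-100})$.

(4) We show that $\Sigma(g_t)\cap\Delta$ is covered by the intervals $J$ themselves. This suffices, because by \eqref{e.grid} the spectra stay away from the ends of $\Delta$. For $t=0$ the claim is \eqref{e.grid}. Assume (4) at level $t$. By Lemma~\ref{l.schur}(3) with $S=\emptyset$, each point of $\Sigma(g_{t+1})\cap\Delta$ is within $3h_t$ of a value of $e(g_{t+1})$. So it lies in the interval of a child.
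\end{proof}

We bring all windows to level $1$ without changing the potential. For each interval $\Delta'$ of the grid $R_1^{-8}\Z$, let $Y'$ consist of the wells whose box eigenvalue lies in $\Delta'$. Let $J'$ be $\Delta'$ with $R_1^{-13}/2$ trimmed from each end. Distinct wells of one window have disjoint boxes. So (N1) and (N2) at scale $R_1$, together with Lemma~\ref{l.levels}(1), show that the nonempty $(Y',J')$ are children.

\subsection{Moving the eigenvalues of two windows}

\begin{lemma}\label{l.control}
Take one or two windows, each at some level at most $t$. Let $Y$ be the disjoint union of their sets $Y_\Delta$, and let $e\colon\cB_t\to C(Y)$ be their eigenvalue map. Suppose that $y\in C(Y)$, and that the ball of radius $2K^{55}\|y\|$ about $g$ lies in $\cB_t$. Then this ball contains a potential $g'$ with $e(g')=e(g)+y$.
\end{lemma}

\begin{proof}
Call two wells of different windows \emph{partners} if they are at most $K/8$ apart. Each well has at most one partner. By Lemma~\ref{l.indep} and duality, each well $n$ has a vector $c_n$ supported in $[n-7,n+7]$ such that
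$$
\|c_n\|_1\le K^{54},\qquad\sum_ac_n(a)\phi_n(a)^2=1,\qquad\sum_ac_n(a)\phi_{n'}(a)^2=0
$$
for its partner $n'$. If there is no partner, take $c_n=\delta_n/\phi_n(n)^2$. Since $g_0$ is locally constant, these vectors can be chosen by a local rule. Define $S\colon C(Y)\to C(X)$ by
$$
(Sv)(T^ax)=\sum_{n}v(T^nx)\,c_n(a),
$$
where the sum runs over the wells of both windows. Then $\|S\|\le K^{55}$.

Consider the derivative \eqref{e.deriv} in the direction $Sv$. By Lemma~\ref{l.levels}(3), replacing $\psi_n$ by $\phi_n$ changes it by at most $2K^{-5}\|v\|$. After this replacement, the well $n$ contributes $v(T^nx)$ and its partner contributes $0$. By Lemma~\ref{l.wells}(2), all other wells together contribute $O(K^{56}\vartheta^2\|v\|)$.

So $v\mapsto e(g+Sv)-e(g)-v$ is $\frac12$-Lipschitz on the ball $\|v\|\le2\|y\|$, and it vanishes at $0$. The contraction principle gives $v$ in that ball with $e(g+Sv)=e(g)+y$.
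\end{proof}

\section{Tuning the eigenvalues}\label{s.tune}

\subsection{Regular partitions}

\begin{lemma}\label{l.split}
Let $Y$ be a nonempty clopen set and let $q\ge4$. Then $Y$ has a partition into $q$ nonempty clopen sets, each of whose return times under the first return map to $Y$ lie in $[q-1,q+1]$.
\end{lemma}

\begin{proof}
Use the symbols $1,\dots,q-1$ and $*$. The first word is $1\,2\cdots(q-1)\,*$, of length $q$. For the second word, repeat $1\,2\cdots(q-1)$ exactly $q-2$ times and insert $*$ after every $(q-2)$-th letter. Its length is $(q-1)^2$.

In any concatenation of these words, the letters appear in cyclic order, and consecutive stars are separated by $q-1$ or $q-2$ letters. So the star recurs after $q$ or $q-1$ steps, and each letter recurs after $q$ or $q+1$ steps.

The two lengths are coprime. Cut the orbits of the first return map into long blocks by a clopen set. Label each block by a concatenation that depends only on its length.
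\end{proof}

\subsection{The inductive step}\label{ss.step}
Suppose that $g_t$ is given, with $t\ge1$. List the windows not yet finished as $\Delta_1,\Delta_2,\dots$. We call $\Delta_1$ \emph{active} and the others \emph{passive}. The passive windows are at level $t$. Put
$$
R=R_{t+1},\qquad a_i=\rho_tR^{-2i},\qquad u_i=a_i/(10R).
$$

For $i=1,2,\dots$ in turn, we choose a locally constant \emph{target} $\tau$ on $Y_{\Delta_i}$, within $2a_i$ of the current value of $e$. We then use Lemma~\ref{l.control} to achieve $e=\tau$ on $Y_{\Delta_i}$. For $i\ge2$ we do so while keeping $e$ unchanged on $Y_{\Delta_1}$. The $i$-th perturbation has norm at most $4K^{55}a_i$. So the lemma applies at each turn, and the final potential $g_{t+1}$ satisfies \eqref{e.steps}. Later perturbations move the eigenvalues of $\Delta_i$ by at most $5K^{55}a_{i+1}\le u_i/10$. Thus
\begin{equation}\label{e.tuned}
e(g_{t+1})=\tau\ \text{ on }Y_{\Delta_1},\qquad|e(g_{t+1})-\tau|\le u_i/10\ \text{ on }Y_{\Delta_i}.
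\end{equation}

Suppose that $\tau$ takes values in $u_i\Z$, and that its level sets within each channel are $R$-separated. Pair each such level set with the interval $[\tau-u_i/4,\tau+u_i/4]$. Since $\rho_{t+1}\le10u_i/R$, \eqref{e.tuned} shows that these pairs are children. So $\Delta_i$ passes to level $t+1$.

It remains to choose the targets.

\emph{Passive windows.} Partition $Y_{\Delta_i}$ into $R$-separated clopen pieces on which $e$ varies by less than $a_i$. Treat the pieces in turn. For each piece, list the points of $u_i\Z$ within $a_i$ of one fixed value of $e$ on it. There are at least $19R$ of them. Give each well of the piece the least listed value not already used by a well of $\Delta_i$ within distance $R$. At most $2R$ values are excluded, so this is possible. The target has the properties above.

\emph{The active window, in splitting mode.} Here $\Delta_1$ is at level $t$. Choose a locally constant $\theta$ with values in $a_1\Z$ and $|\theta-e|\le a_1$. At the first step for this window, call the level sets of $\theta$ within channels \emph{bins}. At later steps we take $\theta$ constant on each channel. This is possible because $e$ is then within $2h_{t-1}\le a_1/2$ of the previous target, by \eqref{e.tuned}, Lemma~\ref{l.levels}(1) and \eqref{e.scales}.

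Split each level set of $\theta$ within a channel by Lemma~\ref{l.split}, with $q=R_t+1$. On the $k$-th part, $0\le k<q$, put $\tau=\theta+ku_1$. These parts are exactly the level sets of $\tau$ within channels. They are $R_t^2$-separated, as required.

\emph{The active window, in holding mode.} Here $\Delta_1$ has reached some level $t_*\le t$ by splitting, and it stays at that level. We reuse the last target, which is constant on each channel. It is within $2h_{t_*-1}\le a_1$ of $e$ at the first holding step, and it equals $e$ at later ones.

\subsection{Finishing a window}
Suppose that all unfinished windows are at level $t_0\ge1$. Run the step in splitting mode until level $t_*$, and then in holding mode forever. The potentials converge to some $g_\infty\in\bigcap_t\cB_t$. On each channel of $\Delta_1$ of level $t_*$, the function $e(g_\infty)$ equals a constant $\tau$.

\begin{lemma}\label{l.finish}
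If $t_*$ is large enough, then $Z(g_\infty,\Delta_1)=O(K^{-1/2})$.
\end{lemma}

\begin{proof}
Put $\xi=K^{-1/2}$ and $\rho=\rho_{t_*}$. The bins are finitely many and do not depend on $t_*$. Fix a bin $Y_b$, and let $\theta_b$ be the value of $\theta$ on it at the first step. Let $\mu$ be the invariant probability. By unique ergodicity, two limits hold uniformly:
\begin{itemize}
\item the $k$-th return time to $Y_b$, divided by $k$, tends to $1/\mu(Y_b)$;
\item $|I|^{-1}\log|\det(H_I^{g_0}-\theta_b-i\kappa)|$ tends to a number $\lambda_b$ as $|I|\to\infty$.
\end{itemize}
The second holds because the eigenvalue distributions of the $H_I^{g_0}$ converge weakly, uniformly in $x$. By (N3), $0\le\lambda_b\le\log(2M+1)$.

Let $(Y,J)$ be a channel of level $t_*$ with $Y\subset Y_b$. Put
$$
Q=\prod_{t_0\le t<t_*}R_t,\qquad N=Q/\mu(Y_b),\qquad h=e^{-\lambda_bN}.
$$
By Lemma~\ref{l.split}, consecutive wells of $Y$ are separated by at least $Q$ and at most $\prod(R_t+2)\le(1+\xi)Q$ returns to $Y_b$. So, for large $t_*$, every segment has length $(1+O(\xi))N$. In particular $N\ge R_{t_*}/2$.

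Let $E\in J[\rho/2]$. By the nesting of the intervals, $|E-\theta_b|\le\rho_1$. Replacing $E$ by $\theta_b$ in the complex determinant therefore costs at most $|I|\rho_1/\kappa$. Lemma~\ref{l.levels}(2) now gives the two-sided estimate
$$
|\beta_k|=h\,e^{O(\xi N)}\qquad\text{for all }k.
$$

Suppose that moreover $E\in\Sigma(g_\infty)$. All the $e_k$ equal $\tau$, so Lemma~\ref{l.schur}(3) gives $|E-\tau|\le he^{O(\xi N)}$. By \eqref{e.scales}, $\log(1/\rho)=O(\xi N)$. Hence Lemma~\ref{l.schur}(2) gives $|F_k|\le he^{O(\xi N)}$. The recurrence in that lemma shows that every solution of $Hu=Eu$ satisfies
$$
\max\{|u(n_{k+1})|,|u(n_k)|\}\le e^{O(\xi N)}\max\{|u(n_k)|,|u(n_{k-1})|\}.
$$
Also $|u(n_k+1)|\le(4/\rho)(|u(n_k)|+|u(n_{k+1})|)$. Since the wells are at least $N/2$ apart, we conclude that $L_{g_\infty}(E)=O(\xi)$.

By Lemma~\ref{l.levels}(4), this covers every $E\in\Sigma(g_\infty)\cap\Delta_1$.
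\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.B}]
Choose $K$ so large that the bound in Lemma~\ref{l.finish} is less than $\eta$, and that $\cB_1$ lies within distance less than $\epsilon$ of $f$. Start with all $m$ windows at level $1$, and apply the construction above to the first one.

The set $\{g:Z(g,\Delta_1)<\eta\}$ is open and contains $g_\infty$. The balls $\cB_t$ shrink to $g_\infty$. So this set contains $\cB_t$ for some $t\ge t_*$. Stop the construction at that $t$, and declare $\Delta_1$ finished. All remaining windows are at level $t$, and all later potentials will lie in $\cB_t$.

Make the next window active and repeat. After $m$ rounds we obtain $g\in\cB_1$ with $Z(g,\Delta)<\eta$ for every window $\Delta$. Hence $Z(g,\R)<\eta$. This proves Lemma~\ref{l.B}, and with it Main Theorem~\ref{t.B}.
\end{proof}

\end{document}
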